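\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Twin-width: tight bounds for counting and labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Geniet, Kim, Thomass\'e, and Watrigant proved that at most $n!f(d)^n$ graphs on $[n]$ have twin-width at most $d$, for a triple-exponential function $f$. We show that the right dependence on $d$ is single-exponential. Up to isomorphism, there are $2^{\Theta(dn)}$ such graphs in the whole range $1\le d\le n/2$. When $d$ and $n/d$ are large, their number lies between $2^{1.91dn}$ and $2^{2.01dn}$. The proof is elementary and does not use the Marcus--Tardos theorem.

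The same authors gave adjacency labels of $2^{2^{O(d)}}\log n$ bits for these graphs, and conjectured that $(1+o(1))\log n$ bits suffice for each fixed $d$. We show that the optimal length is $\Theta(d\log(n/d))$, again for all $1\le d\le n/2$. For clique-width at most $k$ it is $\Theta(k\log(n/k))$. This disproves the conjecture and answers a question of Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii. Finally we show that the conjecture fails even at twin-width~$0$: cographs need $1.0007\log n-O(1)$ bits.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks how many bits are needed to describe a graph of twin-width $d$, either as a whole or vertex by vertex. We first give an informal account. Definitions, exact statements, and a comparison with earlier work are in Section~\ref{sec:prelim}.

A graph has twin-width at most $d$~\cite{tww1} if its vertex set can be broken down into singletons, splitting one part at a time, so that each part is always fully adjacent or fully non-adjacent to all but $d$ of the other parts. The exceptions are its \emph{red neighbors}. The main theorem of Bonnet, Geniet, Kim, Thomass\'e, and Watrigant~\cite{tww2} is that such graphs form a \emph{small} class: at most $n!f(d)^n$ of them have vertex set $[n]$. The same paper gives them adjacency labels of $O_d(\log n)$ bits. Both proofs replace the given sequence of splits by better behaved ones, whose red degree is double-exponential in $d$. As a result $f$ is triple-exponential.

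The effect of one split can be written with $O(d)$ bits. What is expensive is to say which part is split next, as this takes about $\log n$ bits. We avoid that cost by changing the order of the splits. A part may be split as soon as it is scheduled before all its red neighbors, and one split can give this status to at most $d+2$ parts. The order can then be recorded with $O(\log(d+2))$ bits per split on average. This yields $f(d)=2^{O(d)}$, and a random construction comes within about five percent of our exponent.

For labels, we show that the adjacency matrix has a hierarchy of divisions of logarithmic depth, in which a vertex has to store $O(d)$ bits per level. We then show that $\Omega(d)$ bits per level are necessary, although the whole graph holds only $O(d)$ bits per vertex. So twin-width~$d$ forces induced-universal graphs of size $(n/d)^{\Omega(d)}$, where size $n^{1+o(1)}$ had been conjectured.

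\section{Preliminaries and outline}\label{sec:prelim}

\subsection{Notations and definitions}

Graphs are finite and simple. We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. Logarithms are in base~$2$. Constants hidden by $O$, $\Omega$, and $\Theta$ are absolute unless a subscript says otherwise.

Two disjoint sets $X,Y\subseteq V(G)$ form a \emph{red pair} if there is both an edge and a non-edge between them. In a partition of $V(G)$, the \emph{red neighbors} of a part are the other parts forming a red pair with it. A \emph{$d$-sequence} of an $n$-vertex graph $G$ is a sequence $\mathcal P_1,\dots,\mathcal P_n$ of partitions of $V(G)$ such that
\begin{itemize}
\item $\mathcal P_1=\{V(G)\}$, and $\mathcal P_{t+1}$ arises from $\mathcal P_t$ by splitting one part in two, and
\item every part of every $\mathcal P_t$ has at most $d$ red neighbors.
\end{itemize}
The \emph{twin-width} of $G$ is the least $d$ for which $G$ has a $d$-sequence. Read backwards, a $d$-sequence is a contraction sequence in the sense of~\cite{tww1}, and we use that direction when constructing one. Adding isolated vertices does not increase twin-width. A \emph{trigraph} is a set of vertices in which each pair has a color in $\{0,1,\mathrm{red}\}$.

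The graphs of twin-width $0$ are the \emph{cographs}, built from single vertices by disjoint unions and complete joins. Every cograph has a unique \emph{cotree}~\cite{CLS}. This is a rooted tree whose leaves are the vertices, and whose internal nodes have at least two children and alternate between the types \emph{union} and \emph{join}. Two vertices are adjacent exactly when their lowest common ancestor is a join.

We write $H$ for Shannon entropy, and use two classical inequalities.
\begin{itemize}
\item \emph{Hoeffding's inequality}~\cite{Hoeffding}. A sum of at most $m$ independent variables with values in $[0,c]$ exceeds its mean by at least $s>0$ with probability at most $\exp(-2s^2/(mc^2))$. The same holds for deviations below the mean.
\item \emph{Shearer's inequality}~\cite{Shearer}. Let $Y=(Y_i)_{i\in I}$ and $Z$ be finite random variables. Let $S\subseteq I$ be a random set, independent of $(Y,Z)$, containing each $i$ with probability at least $p$. Then $H((Y_i)_{i\in S}\mid S,Z)\ge p\,H(Y\mid Z)$.
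\end{itemize}

\subsection{Small classes and their growth}

Let $L(n,d)$ be the number of graphs on $[n]$ with twin-width at most $d$, and let $U(n,d)$ be their number up to isomorphism. Clearly $L(n,d)\le n!\,U(n,d)$.

The bound of~\cite{tww2} is $L(n,d)\le n!f(d)^n$ with $f(d)=2^{2^{2^{O(d)}}}$. Bonnet, Ne\v{s}et\v{r}il, Ossona de Mendez, Siebertz, and Thomass\'e~\cite{perm} strengthened it to $U(n,d)=2^{O_d(n)}$. Related results are the enumeration of ordered graphs in~\cite{tww4} and the $O_d(n)$-bit data structure of~\cite{PSZ}. These works rest on the Marcus--Tardos theorem~\cite{MT}, and we know of no earlier bound with $f$ single-exponential. We prove the following.

\begin{theorem}\label{thm:count}
For all $d\ge0$ and $n\ge1$,
\[
U(n,d)\le\bigl(80\,(d+2)\cdot4.025^{\,d}\bigr)^n .
\]
This is tight in the following two senses.
\begin{enumerate}
\item[(i)] $U(n,d)=2^{\Theta(dn)}$ for $1\le d\le n/2$.
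\item[(ii)] There is a constant $C$ such that, whenever $d\ge C$ and $n\ge Cd$,
\[
2^{1.91\,dn}\le L(n,d)/n!\le U(n,d)\le2^{2.01\,dn}.
\]
\end{enumerate}
\end{theorem}

For $d>n/2$, monotonicity gives $U(n,d)=2^{\Theta(n^2)}$, so (i) covers the whole range. A precedent for obtaining a tight dependence on $d$ by avoiding the Marcus--Tardos theorem is the bound on neighborhood complexity by Bonnet, Foucaud, Lehtil\"a, and Parreau~\cite{BFLP}. We do not close the gap between the two constants in (ii).

\begin{question}
Does $\log U(n,d)/(dn)$ converge as $d$ and $n/d$ tend to infinity, and if so, to which number in $[1.91,2.01]$?
\end{question}

\subsection{Implicit representations}

A \emph{$b$-bit labeling scheme} for a family of graphs is a decoder $\Phi:\{0,1\}^b\times\{0,1\}^b\to\{0,1\}$ with the following property. Every graph $G$ of the family has a labeling $\ell:V(G)\to\{0,1\}^b$ such that distinct vertices $x,y$ are adjacent exactly when $\Phi(\ell(x),\ell(y))=1$. Allowing labels of length at most $b$ changes the optimum by at most one bit. Our labelings are injective, but our lower bounds do not assume this. In particular they bound from below the size of any graph containing all members of the family as induced subgraphs.

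Let $\lambda(n,d)$ be the least $b$ for which the $n$-vertex graphs of twin-width at most $d$ have a $b$-bit scheme. It is shown in~\cite{tww2} that $\lambda(n,d)\le2^{2^{O(d)}}\log n$, and conjectured in Section~2.4 of that paper that $\lambda(n,d)=(1+o(1))\log n$ for every fixed $d$. The scheme has since been extended to bounded short merge-width~\cite{merge}, and the conjectured length has been achieved for all proper minor-closed classes~\cite{minor}. For clique-width at most $k$, Banerjee~\cite{Banerjee} gives $O(k\log k\log n)$ bits. Every hereditary small class has labels of $O(\log^2n)$ bits, with a constant depending on the class~\cite{SZZ}.

On the negative side, Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii~\cite{unwieldy} found, for each $s$, a monotone small class that needs more than $s\log n$ bits. Their classes have unbounded twin-width. They ask~\cite[Question~2]{unwieldy} whether a single constant $c$ allows $(c+o(1))\log n$ bits for every class of bounded clique-width, or of bounded twin-width. The answer is no in both cases.

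\begin{theorem}\label{thm:labels}
For $1\le d\le n/2$ we have $\lambda(n,d)=\Theta(d\log(n/d))$. For $2\le k\le n/4$, the optimal label length for $n$-vertex graphs of clique-width at most $k$ is $\Theta(k\log(n/k))$.
\end{theorem}

Given a $d$-sequence, the labels are computed in polynomial time. The lower bound adapts the doubling argument that Gavoille, Peleg, P\'erennes, and Raz~\cite{GPPR} devised for distance labels in trees, also used for flow labels in~\cite{KKKP}.

Theorem~\ref{thm:labels} leaves room for the conjecture at small values of $d$. A finer argument excludes these too.

\begin{theorem}\label{thm:cographs}
We have $\lambda(n,0)\ge1.0007\log n-O(1)$. Hence a graph containing every $n$-vertex cograph as an induced subgraph has $\Omega(n^{1.0007})$ vertices.
\end{theorem}

We have not optimized this constant. A bound of the same shape is known for nearest common ancestor labels in trees~\cite{AHL}. Our counterexamples contain large bicliques, and we leave the sparse case of the conjecture open.

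\begin{question}
Does every class of bounded twin-width that excludes some $K_{t,t}$ as a subgraph have labels of $(1+o(1))\log n$ bits?
\end{question}

\subsection{Organization of the rest of the paper}

Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds of Theorem~\ref{thm:count}. Section~\ref{sec:scheme} builds the labeling scheme, and Section~\ref{sec:optimal} completes the proof of Theorem~\ref{thm:labels}. Section~\ref{sec:cographs} proves Theorem~\ref{thm:cographs}.

\section{The growth is single-exponential in the twin-width}\label{sec:upper}

We first identify the splits that can be performed ahead of time. We then describe every graph by a run of a simple process, and count the runs. Throughout this section $n\ge2$.

\subsection{Splitting out of order}

Fix an $n$-vertex graph $G$ with a $d$-sequence $\mathcal P_1,\dots,\mathcal P_n$. A \emph{node} is a set that is a part of some $\mathcal P_t$. For a node $X$, let $I(X)=\{t:X\in\mathcal P_t\}$, which is an interval, and let $\tau(X)=\max I(X)$. Singletons have $\tau=n$. The $n-1$ other nodes have distinct values of $\tau$ in $[n-1]$. Each such node $X$ has two \emph{children}, whose intervals start at $\tau(X)+1$.

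A partition $\mathcal Q$ of $V(G)$ into nodes is \emph{coherent} if $I(X)\cap I(Y)\ne\emptyset$ for every red pair $X,Y$ of $\mathcal Q$. A part $X$ is \emph{ready} if it is not a singleton and $\tau(X)<\tau(Y)$ for each red neighbor $Y$ of $X$ in $\mathcal Q$. Unless all parts are singletons, the part minimizing $\tau$ is ready. Splitting ready parts is in the spirit of the Cartier--Foata normal form for partially commuting operations~\cite{CF}.

\begin{lemma}\label{lem:ready}
Let $X$ be a ready part of a coherent partition $\mathcal Q$, and let $\mathcal Q'$ be obtained by replacing $X$ with its children. Then:
\begin{enumerate}
\item $X$ has at most $d$ red neighbors in $\mathcal Q$;
\item $\mathcal Q'$ is coherent;
\item the ready parts of $\mathcal Q$ other than $X$ stay ready, and every newly ready part is a child of $X$ or a red neighbor of $X$ in $\mathcal Q$.
\end{enumerate}
\end{lemma}

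\begin{proof}
Let $t=\tau(X)$ and let $Y$ be a red neighbor of $X$ in $\mathcal Q$. The interval $I(Y)$ contains an integer at most $t$ by coherence, and one larger than $t$ since $X$ is ready. So it contains $t$ and $t+1$. In particular $Y$ is a red neighbor of $X$ in $\mathcal P_t$, which gives the first item.

A new red pair consists of the two children of $X$, or of one child and such a part $Y$. In both cases the two intervals contain $t+1$. This gives the second item.

The red neighbors of $X$ are not ready in $\mathcal Q$. Every other part of $\mathcal Q\setminus\{X\}$ has the same red neighbors in $\mathcal Q$ and in $\mathcal Q'$. This gives the third item.
\end{proof}

Parts that are not ready may have more than $d$ red neighbors. This will not matter.

\subsection{Runs and scripts}

A \emph{state} is a trigraph on a set $[t]$, in which some vertices are marked \emph{singleton} and some are marked \emph{ready}. The initial state has one vertex, marked ready only.

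A \emph{move} from a state on $[t]$ acts on its smallest ready vertex $x$. It is allowed only if $x$ exists, is not a singleton, and has red neighbors $y_1<\dots<y_k$ with $k\le d$. The move replaces $x$ by two unmarked vertices $x_1=x$ and $x_2=t+1$, which inherit the colors of all non-red pairs at $x$. It then makes the following choices.
\begin{enumerate}
\item[(a)] A set $\sigma\subseteq\{1,2\}$. The vertices $x_j$ with $j\in\sigma$ are marked singleton.
\item[(b)] A set $S\subseteq[k+2]$. The vertices at these positions of the list $(x_1,x_2,y_1,\dots,y_k)$ are marked ready.
\item[(c)] A color for $x_1x_2$ and, for each $i\in[k]$, a pair of colors for $(x_1y_i,x_2y_i)$ other than $(0,0)$ and $(1,1)$.
\end{enumerate}
All other colors and marks are kept. A \emph{run} is a sequence of $n-1$ moves from the initial state, in which the sets $S$ have total size $n-2$, and whose last state has only singletons and no red pair. That last state is a graph on $[n]$. The \emph{script} of the run is the sequence of its pairs $(\sigma,S)$.

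\begin{lemma}\label{lem:scripts}
Every $n$-vertex graph of twin-width at most $d$ is isomorphic to the last state of a run. There are at most $(4e(d+2))^{n-1}$ scripts.
\end{lemma}

\begin{proof}
Start from the coherent partition $\{V(G)\}$ and repeatedly split the ready part of smallest number, numbering its children as in a move. Color each pair of parts $0$, $1$, or red according to the edges between them, and mark the singletons and the ready parts. By Lemma~\ref{lem:ready} each step is a move, where $S$ lists the newly ready parts. Each of the $n-2$ non-singleton nodes other than $V(G)$ becomes ready exactly once. So we obtain a run ending in a copy of $G$.

The sets $S$ of a script together form a subset of size $n-2$ of $[n-1]\times[d+2]$. Hence the number of scripts is at most
\[
4^{n-1}\binom{(d+2)(n-1)}{n-2}\le4^{n-1}\binom{(d+2)(n-1)}{n-1}\le(4e(d+2))^{n-1}.\qedhere
\]
\end{proof}

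There are at most $3\cdot7^d$ choices in (c), so we already have $U(n,d)\le(12e(d+2)7^d)^{n-1}$.

\subsection{Finishing the proof}

To lower the base $7$, we use the fact that all red pairs must disappear by the end of the run.

\begin{lemma}\label{lem:weights}
At most $\bigl(\frac{22}3\cdot4.025^{\,d}\bigr)^{n-1}$ runs have a given script.
\end{lemma}

\begin{proof}
Give a red pair weight $0$, $6/5$, or $16/3$ according as two, one, or none of its vertices are singletons. The weight of a state is the product of the weights of its red pairs. The first and last states of a run have weight $1$.

Fix a state and a pair $(\sigma,S)$, and let $s=|\sigma|$. We sum the weight of the next state over all choices in (c). The sum factorizes. The pair $x_1x_2$ contributes a factor of at most $2+16/3=22/3$. For each $i$, the weight of $xy_i$ is replaced by $(w_1+2)(w_2+2)-2$, where $w_j$ is the weight that $x_jy_i$ would have if it were red. The ratio of this quantity to the weight of $xy_i$ is as follows.
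\[
\begin{array}{l|ccc}
 & s=0 & s=1 & s=2\\ \hline
y_i\text{ is a singleton} & 103/15 & 11/3 & 5/3\\
y_i\text{ is not a singleton} & 233/24 & 161/40 & 309/200
\end{array}
\]
Let $c_0=233/24$, $c_1=161/40=4.025$, and $c_2=5/3$ be the column maxima. They all exceed~$1$, and $k\le d$. So the sum is at most $\frac{22}3c_s^d$ times the weight of the current state.

Let $s_1,\dots,s_{n-1}$ be the values of $s$ in the script. By induction on the number of moves, at most $\prod_t\frac{22}3c_{s_t}^d$ runs follow this script. Each of the $n$ final vertices was marked singleton once, so $\sum_ts_t=n$. Thus the value $2$ occurs exactly once more often than the value $0$. Since $c_0c_2=1165/72<c_1^2$ and $c_2<c_1$, we get $\prod_tc_{s_t}\le c_1^{n-1}$.
\end{proof}

As $4e\cdot22/3<80$, Lemmas~\ref{lem:scripts} and~\ref{lem:weights} prove the first inequality of Theorem~\ref{thm:count}. The upper bounds in (i) and (ii) follow, since $\log4.025<2.009$.

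\section{Many graphs of given twin-width}\label{sec:lower}

We prove the two lower bounds of Theorem~\ref{thm:count}. The first one only needs graphs of small bandwidth.

\begin{proposition}
For $1\le d\le n/2$, we have $U(n,d)\ge2^{dn/32}$.
\end{proposition}

\begin{proof}
Repeatedly adding an isolated or a universal vertex yields $2^{n-1}$ non-isomorphic cographs. This settles the case $d<16$.

For $d\ge16$, consider the graphs on $[n]$ that contain the path $1,2,\dots,n$ and in which every edge $ij$ satisfies $|i-j|\le d$. Merging $[i]$ with $\{i+1\}$ for $i=1,2,\dots$ shows that they have twin-width at most $d$. There are at least $2^{(d-1)n/2}$ of them. A graph of maximum degree at most $2d$ has at most $n(2d)^{n-1}\le(4d)^n$ directed Hamiltonian paths, and this bounds how often one isomorphism type occurs. Finally $(d-1)/2-\log(4d)\ge d/32$.
\end{proof}

For the sharper bound we merge rows and columns of a matrix in alternate rounds. We choose a random matrix that keeps the red degree of the merged parts close to $d$ in nearly every round.

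\begin{proposition}
There is a constant $C$ such that $L(n,d)\ge n!\,2^{1.91dn}$ whenever $d\ge C$ and $n\ge Cd$.
\end{proposition}

\begin{proof}
A \emph{$j$-tile} is a $0,1$-matrix with $2^{\lceil j/2\rceil}$ rows and $2^{\lfloor j/2\rfloor}$ columns. For $j\ge1$ it consists of two $(j-1)$-tiles, its \emph{halves}, which lie one above the other if $j$ is odd, and side by side if $j$ is even. A tile is \emph{red} if it is not constant.

\smallskip\noindent\emph{Random tiles.}
We define a distribution $\mu_j$ on red $j$-tiles for $j\ge2$. Let $\mu_2$ be uniform on the $14$ red $2$-tiles. For $j\ge3$:
\begin{itemize}
\item with probability $\alpha=\sqrt2-0.94$, draw both halves independently from $\mu_{j-1}$;
\item with probability $\beta=1.88-\sqrt2$, draw one half from $\mu_{j-1}$ and make the other constant, in one of four equally likely ways;
\item with probability $0.06$, make one half all $0$ and the other all $1$, in one of two equally likely ways.
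\end{itemize}
Note that $2\alpha+\beta=\sqrt2$. The tile determines which of the seven options was taken, so $H(\mu_j)=\eta+\sqrt2\,H(\mu_{j-1})$, where
\[
\eta=\alpha\log\frac1\alpha+\beta\log\frac4\beta+0.06\log\frac2{0.06}>2.2589 .
\]
Therefore $H(\mu_j)/2^{j/2}$ tends to $\frac12\bigl(\log14+(1+\sqrt2)\eta\bigr)>4.63$. Fix a constant $h\ge1$ with $H(\mu_{2h})>4.63\cdot2^h$, and call the $2h$-tiles \emph{big}.

A given half of a tile drawn from $\mu_j$ is red with probability $1/\sqrt2$ if $j\ge3$, and $4/7$ if $j=2$. No $0$-tile is red. So if a random big tile is cut into $j$-tiles, each of them is red with probability at most $2^{j/2-h}$. It follows that, for every $j\in[0,2h]$,
\begin{equation}\label{eq:strips}
\parbox{0.82\textwidth}{the expected number of red $j$-tiles is at most $\sqrt2$ in each row of $j$-tiles of a big tile, and at most $1$ in each column of $j$-tiles.}
\end{equation}

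\smallskip\noindent\emph{Good matrices.}
Let $d$ be large, $a_1=\lfloor0.999d\rfloor$, and $a_2=\lfloor0.999d/\sqrt2\rfloor$. Let $M$ be an array of independent big tiles drawn from $\mu_{2h}$, with $a_1$ rows and $a_2$ columns of tiles. The total number of rows and columns of $M$ is $m=(a_1+a_2)2^h=\Theta(d)$.

Start from the partitions of the rows and of the columns into singletons, and perform rounds $j=1,\dots,2h$. In round $j$, merge consecutive parts in pairs, one pair at a time and in order. Do this for the rows if $j$ is odd, and for the columns if $j$ is even. After round $j$ the matrix is cut into $j$-tiles. The \emph{degree} of a part is the number of parts on the other side with which it spans a non-constant submatrix. Call $M$ \emph{good} if all degrees are at most $d-2$ at all times.

Fix a time and a part. Its degree is a sum of at most $d$ independent variables in $[0,2^h]$, one for each big tile that it crosses. The bound~\eqref{eq:strips} applies to all these tiles, except possibly one in which the other side is partly merged. So the expected degree is at most $\max(a_1,\sqrt2a_2)+2^h\le0.999d+2^h$. By Hoeffding's inequality and a union bound over $O(d^2)$ times and parts, $M$ is good with probability $1-o(1)$ as $d\to\infty$.

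Let $N$ be the number of good matrices. Conditioning on whether $M$ is good gives
\[
4.63\cdot2^ha_1a_2\le H(M)\le1+\log N+o(1)\cdot4^ha_1a_2 .
\]
Since $4.63\cdot0.999/(1+\sqrt2)>1.9158$, we get $\log N\ge1.915\,dm$ for large $d$.

\smallskip\noindent\emph{From matrices to graphs.}
Place $\lfloor n/m\rfloor$ good matrices as the blocks of a block-diagonal matrix, and append zero rows until there are $n$ rows and columns in total. Take the bipartite graph of this matrix. Add a path through the rows and a path through the columns, both in order.

This graph has twin-width at most $d$. Indeed, we only merge consecutive intervals of rows or of columns, so the two paths contribute at most two red neighbors to any part. In each block, first perform the $2h$ rounds. The block then has at most $d-2$ parts on each side, and we merge them into one row part and one column part. Next absorb the zero rows one by one into the last row part. Then alternately merge the first two row parts and the first two column parts, which keeps the red degree at most $4$. Finally merge the two remaining parts.

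There are $n!\,N^{\lfloor n/m\rfloor}$ ways to choose the matrix and to name the vertices by $[n]$. A graph on $[n]$ arises in at most $4\cdot2^n$ of them, since the set of rows and the directions of the two paths determine the choice. Hence $L(n,d)\ge n!\,2^{1.915d(n-m)-n-2}$. This is at least $n!\,2^{1.91dn}$ if $n\ge1000m$ and $d$ is large.
\end{proof}

\section{Shallow hierarchies of divisions and adjacency labels}\label{sec:scheme}

We now prove $\lambda(n,d)=O(d\log(n/d))$. Corners and the greedy fusion of consecutive intervals come from~\cite{GM,tww1}, and decoding level by level comes from~\cite{tww2}. We save two exponentials over~\cite{tww2}. One is saved by Lemma~\ref{lem:sparse}, which replaces the Marcus--Tardos theorem. The other is saved by decoding directly from the divisions, without turning them back into a contraction sequence.

Fix a $d$-sequence $\mathcal P_1,\dots,\mathcal P_n$ of $G$, and identify $V(G)$ with $[n]$ so that all parts are intervals. Let $M$ be the adjacency matrix of $G$ over $\mathbb F_2$. For $i,j\in[n-1]$ put
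\[
\kappa(i,j)=M_{i,j}+M_{i+1,j}+M_{i,j+1}+M_{i+1,j+1}.
\]
A \emph{division} is a partition $\mathcal D$ of $[n]$ into intervals. Its \emph{corner graph} $K(\mathcal D)$ has vertex set $\mathcal D$. Two distinct parts $A,B$ are adjacent in it if $\kappa(i,j)=1$ for some $i\in A$ and $j\in B$.

\begin{lemma}\label{lem:sparse}
For every division $\mathcal D$, the graph $K(\mathcal D)$ has at most $2(d+1)|\mathcal D|$ edges.
\end{lemma}

\begin{proof}
For $i\in[n]$, let $\theta(i)$ be the least $t$ such that $i$ is the last element of a part of $\mathcal P_t$. This is a permutation of $[n]$. For $A\in\mathcal D$ put $\theta(A)=\min_{i\in A}\theta(i)$. We show that $A$ has at most $2(d+1)$ neighbors $B$ with $\theta(B)<\theta(A)$.

We may assume $\theta(A)=t+1\ge2$. No element of $A$ ends a part of $\mathcal P_t$, so a single part $X\in\mathcal P_t$ contains $i$ and $i+1$ for all $i\in A$. Let $B$ be a neighbor with $\theta(B)\le t$, and take $i\in A$ and $j\in B$ with $\kappa(i,j)=1$. Some $j'\in\{j,j+1\}$ satisfies $M_{i,j'}\ne M_{i+1,j'}$. So the part $Y=[y,y']$ of $\mathcal P_t$ containing $j'$ is $X$ or a red neighbor of $X$.

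The interval $B$ meets $[y-1,y']$, as it contains $j$. It is not included in $[y,y'-1]$, as it contains the last element of some part of $\mathcal P_t$. Hence $B$ contains $y-1$ or $y'$. There are at most $d+1$ choices for $Y$, so at most $2(d+1)$ for $B$.
\end{proof}

Let $\Delta=16(d+1)$. A division $\mathcal D$ is \emph{tame} if each non-singleton part has degree at most $\Delta$ in $K(\mathcal D)$.

\begin{lemma}\label{lem:hierarchy}
There are tame divisions $\mathcal D_0,\dots,\mathcal D_h$, with $h\le\max(0,\lceil\log_{5/4}(n/\Delta)\rceil)$, such that $|\mathcal D_0|\le\Delta$, the parts of $\mathcal D_h$ are singletons, and every part of $\mathcal D_{j-1}$ is the union of one or two parts of $\mathcal D_j$.
\end{lemma}

\begin{proof}
The division into singletons is tame. Let $\mathcal D$ be tame with $m>\Delta$ parts, and form $\lfloor m/2\rfloor$ disjoint pairs of consecutive parts. By Lemma~\ref{lem:sparse}, the degrees of $K(\mathcal D)$ sum to at most $\Delta m/4$. So at most $m/4$ pairs have degree sum larger than $\Delta$. Merge all the other pairs.

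The new corner graph is obtained from $K(\mathcal D)$ by identifying these pairs. Thus merged parts have degree at most $\Delta$, and the degrees of the other parts do not increase. The new division is tame, and has at most $m-\lfloor m/2\rfloor+m/4\le4m/5$ parts. Repeat until at most $\Delta$ parts remain.
\end{proof}

Two parts $A,B\in\mathcal D_j$ are \emph{linked} if $A=B$, or if they are adjacent in $K(\mathcal D_j)$ and neither is a singleton. Each part is linked to at most $\Delta+1$ parts. Suppose that $A$ and $B$ are not linked, and let $a=\min A$ and $b=\min B$. For $x\in A$ and $y\in B$, telescoping gives
\begin{equation}\label{eq:parity}
M_{x,y}+M_{x,b}+M_{a,y}+M_{a,b}=\sum_{a\le i<x}\ \sum_{b\le i'<y}\kappa(i,i')=0,
\end{equation}
because the sum is either empty or has only zero terms. So the adjacency of $x$ and $y$ is the sum of one bit depending on $x$ and one bit depending on $y$.

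\begin{proposition}\label{prop:scheme}
For $1\le d\le n/2$, we have $\lambda(n,d)=O(d\log(n/d))$.
\end{proposition}

\begin{proof}
Let $A_j(x)$ be the part of $\mathcal D_j$ containing $x$. The \emph{children} of a part of $\mathcal D_{j-1}$ are the parts of $\mathcal D_j$ inside it, numbered $0$ and possibly $1$. The label of $x$ begins with its \emph{address}: the rank of $A_0(x)$ in $\mathcal D_0$, followed by the child numbers of $A_1(x),\dots,A_h(x)$.

It continues with tables $T_0(x),\dots,T_h(x)$, whose cells are indexed by $[\Delta+1]\times\{0,1\}$ in lexicographic order. Some cells of $T_j(x)$ \emph{represent} distinct parts of $\mathcal D_j$. A cell representing $B$ holds two bits, where we write $A=A_j(x)$:
\begin{itemize}
\item a \emph{link bit}, equal to $1$ exactly when $A$ and $B$ are linked;
\item a \emph{value bit}, equal to $M_{x,\min B}$ if $A$ precedes $B$, and to $M_{x,\min B}+M_{\min A,\min B}$ otherwise.
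\end{itemize}
In $T_0(x)$, cell $(r,0)$ represents the $r$-th part of $\mathcal D_0$. For $j\ge1$, take the $r$-th cell of $T_{j-1}(x)$ whose link bit is $1$, and the part that it represents. Cell $(r,c)$ of $T_j(x)$ represents child $c$ of that part. Cells for which no such part exists hold two zeros.

We decode the labels of distinct vertices $x,y$ as follows. At level $j$, we know which cell of $T_j(x)$ represents $A_j(y)$, and which cell of $T_j(y)$ represents $A_j(x)$. For $j=0$ this is given by the addresses. The two cells have the same link bit. If it is $0$, we output the sum of the two value bits, which is $M_{x,y}$ by~\eqref{eq:parity}. If it is $1$, let $r\le\Delta+1$ be the rank of the cell of $T_j(x)$ among those with link bit $1$. Read the child number $c$ of $A_{j+1}(y)$ in the address of $y$. Then cell $(r,c)$ of $T_{j+1}(x)$ represents $A_{j+1}(y)$. We do the same with $x$ and $y$ exchanged, and go to level $j+1$. Distinct singletons are not linked, so we stop at level $h$ at the latest.

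A label has $\lceil\log\Delta\rceil+h+4(\Delta+1)(h+1)=O(d\log(n/d))$ bits. By repeating the last division, we may assume that $h$ depends only on $n$ and $d$.
\end{proof}

\section{The label length is optimal}\label{sec:optimal}

We use the standard way of bounding twin-width by clique-width (see for instance~\cite{survey}), and include its proof.

\begin{lemma}\label{lem:cw}
Let $V(G)$ be the set of leaves of a rooted binary tree. Suppose that, for every tree node, the vertices below it have at most $k$ distinct neighborhoods in the rest of $G$. Then $G$ has twin-width at most $2k-1$. In particular this holds if $G$ has clique-width at most $k$.
\end{lemma}

\begin{proof}
Group the vertices below each tree node into at most $k$ \emph{classes}, by their neighborhoods in the rest of $G$. Process the tree bottom-up. At each node, merge the classes of its two children, two at a time, into the classes of the node. Subsets of classes of two incomparable nodes never form a red pair. So the red neighbors of a part lie in its own current subtree, which holds at most $2k$ parts. The tree of a $k$-expression satisfies the hypothesis, since vertices with the same label in a subexpression have the same neighbors outside it.
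\end{proof}

Let $k,h\ge1$, and let $Z=(Z_u)$ be a family of $k\times k$ matrices with entries in $\{0,1\}$, indexed by the binary words $u$ of length less than $h$. The graph $G_Z$ has vertex set $\{0,1\}^h\times[k]$. If $x$ has prefix $u0$ and $y$ has prefix $u1$, then $(x,i)$ and $(y,i')$ are adjacent exactly when $Z_u(i,i')=1$. There are no other edges.

Among the vertices with a given prefix, those with the same second coordinate have the same neighbors in the rest of $G_Z$. So $G_Z$ has twin-width at most $2k-1$ by Lemma~\ref{lem:cw}. It also has clique-width at most $2k$: at the word $u$, use $k$ labels on each side, add the edges prescribed by $Z_u$, and identify corresponding labels.

The next proof is the doubling argument of~\cite{GPPR}, applied to groups of $k$ vertices.

\begin{proposition}\label{prop:doubling}
Every $b$-bit labeling scheme for the graphs $G_Z$ has $b\ge kh/2$.
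\end{proposition}

\begin{proof}
Fix a labeling of each $G_Z$. For $x\in\{0,1\}^h$, let $\ell_Z(x)\in\{0,1\}^{kb}$ be the concatenation of the labels of $(x,1),\dots,(x,k)$. For $j\in[0,h]$ and a partial family $z=(z_u)_{|u|<j}$, let $T(z)$ be the set of all tuples
\[
\bigl(\ell_Z(x_u)\bigr)_{u\in\{0,1\}^j},
\]
where $Z$ extends $z$ and each $x_u\in\{0,1\}^h$ has prefix $u$. Let $t_j$ be the minimum of $|T(z)|$ over these $z$. Then $t_0\le2^{kb}$ and $t_h\ge1$.

Let $j<h$ and let $z$ attain $t_j$. There are $2^{k^22^j}$ extensions $z'$ of $z$ to the words of length $j$. Take a tuple of $T(z')$. Its entries indexed by the words $u0$ form a tuple of $T(z)$, and so do its entries indexed by the words $u1$. We may thus view $T(z')$ as a subset of $T(z)\times T(z)$. Moreover the decoder recovers $z'_u$ from the entries at $u0$ and $u1$, so these subsets are pairwise disjoint. Hence $t_j^2\ge2^{k^22^j}t_{j+1}$, that is,
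\[
2^{-j}\log t_j\ge\frac{k^2}2+2^{-(j+1)}\log t_{j+1}.
\]
Summing over $j\in[0,h-1]$ gives $kb\ge hk^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $1\le d\le n/2$. Take $k=\lceil d/2\rceil$ and $h=\lfloor\log(n/d)\rfloor\ge1$, and pad the graphs $G_Z$ with isolated vertices to reach $n$ vertices. Proposition~\ref{prop:doubling} gives $\lambda(n,d)\ge\frac d4\lfloor\log(n/d)\rfloor$, which matches Proposition~\ref{prop:scheme}.

For clique-width at most $k$, the upper bound follows from Lemma~\ref{lem:cw} and Proposition~\ref{prop:scheme}. The lower bound follows from Proposition~\ref{prop:doubling}, with matrices of size $\lfloor k/2\rfloor$ and $h=\lfloor\log(n/k)\rfloor$.
\end{proof}

\section{Cographs have no near-linear universal graphs}\label{sec:cographs}

For cographs, Proposition~\ref{prop:doubling} gives only $\frac12\log n$ bits. It charges the labels for the structure at each level, but not for the positions of the vertices. To charge for both, we sample vertices at random and measure entropy. The gain comes from the fact that there are more connected cographs on six labeled vertices than permutations of these vertices.

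Indeed there are $2752$ rooted trees with leaf set $[6]$ in which every internal node has at least two children~\cite[Example~5.2.5]{Stanley}. So for each of the two types, $2752$ cographs on $[6]$ have a cotree whose root is of that type. Note that $\log(2752/6!)>1.93$.

Let $h\ge15$. We choose a random cograph $Z_u$ on $[6]$ for every word $u$ over $[6]$ of length less than $h$, in order of increasing length. For the empty word, the root of the cotree is required to be a join. For a word $ui$, its type is required to differ from that of the parent of leaf $i$ in the cotree of $Z_u$. Each cograph is drawn uniformly among the $2752$ allowed ones, using fresh randomness. We write $Z_{=j}$, $Z_{<j}$, and $Z_{\le j}$ for the families indexed by words of the corresponding lengths.

The graph $F_Z$ has vertex set $[6]^h$. Two words with prefixes $ui$ and $ui'$, where $i\ne i'$, are adjacent exactly when $ii'\in E(Z_u)$. It is obtained by substituting cographs into cographs, so it is a cograph. Fix a $b$-bit scheme for cographs on $6^h$ vertices, and a labeling $\ell_Z$ of each $F_Z$.

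Let $q=1000$. For $j\in[0,h]$, $u\in[6]^j$, and $r\in[q]$, let $X_{u,r}$ be a uniformly random vertex with prefix $u$. For fixed $j$, these samples are independent of each other and of $Z$. Let
\[
Y_j=\bigl(\ell_Z(X_{u,r})\bigr)_{u\in[6]^j,\ r\in[q]}.
\]
For $j<h$, let $\pi_{u,r}\in[6]$ be the letter of $X_{u,r}$ following the prefix $u$, and let $\pi_u=(\pi_{u,r})_{r\in[q]}$. We first show that the labels almost determine $\pi_u$ and $Z_u$, up to renaming the six letters.

\begin{lemma}\label{lem:decode}
If $j\le h-15$ and $u\in[6]^j$, then $H(\pi_u,Z_u\mid Y_j)\le\log6!+0.06$.
\end{lemma}

\begin{proof}
Let $S_i=\{r\in[q]:\pi_{u,r}=i\}$. Let $\mathcal E$ be the event that
\begin{itemize}
\item the vertices $X_{u,1},\dots,X_{u,q}$ are distinct,
\item each of the $36$ words $uii'$ is a prefix of one of them, and
\item $|S_i|\le q/4<|S_i|+|S_{i'}|$ for all $i\ne i'$.
\end{itemize}
The last item consists of $21$ inequalities, and each fails only if a binomial variable deviates from its mean by at least $q/12$ in a given direction. By Hoeffding's inequality, $\mathcal E$ fails with probability
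\[
p\le\binom q26^{-15}+36e^{-q/36}+21e^{-q/72}<2.1\cdot10^{-5}.
\]

Assume that $\mathcal E$ holds. From $Y_j$, the decoder gives the graph $F$ on $[q]$ induced by the samples $X_{u,r}$. This graph is obtained from $Z_u$ by substituting $F[S_i]$ for each vertex $i$. In turn, $F[S_i]$ is obtained from $Z_{ui}$ by substituting non-empty graphs for its vertices. So $F[S_i]$ is connected exactly when $Z_{ui}$ is, and their cotrees have roots of the same type.

Now replace each leaf $i$ of the cotree of $Z_u$ by the cotree of $F[S_i]$. The types in the resulting tree alternate by construction, so by uniqueness it is the cotree of $F$. In it, $S_i$ is the leaf set of a node, and the leaf set of the parent of that node also contains some other $S_{i'}$. Hence $S_1,\dots,S_6$ are exactly the inclusion-maximal sets of size at most $q/4$ among the leaf sets of nodes of the cotree of $F$.

Thus, given $\mathcal E$, the labels determine the unordered partition $\{S_1,\dots,S_6\}$. Each of the $6!$ numberings of its parts determines both $\pi_u$ and $Z_u$. If $\mathcal E$ fails, the pair $(\pi_u,Z_u)$ still takes at most $6^q2^{15}$ values. Therefore
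\[
H(\pi_u,Z_u\mid Y_j)\le H(\mathbf 1_{\mathcal E})+\log6!+p\,(q\log6+15)\le0.001+\log6!+0.055 .\qedhere
\]
\end{proof}

Let $e_j=H(Y_j\mid Z_{<j})/(q6^j)$ be the entropy per sampled label once the first $j$ levels are known. We have $0\le e_j\le b$.

\begin{lemma}\label{lem:drop}
If $0\le j\le h-15$, then $e_j\ge e_{j+1}+\log6+1.87/q$.
\end{lemma}

\begin{proof}
Let $\pi=(\pi_u)_{u\in[6]^j}$. By the chain rule,
\[
H(Y_j\mid Z_{<j})=H(\pi,Z_{=j}\mid Z_{<j})+H(Y_j\mid\pi,Z_{\le j})-H(\pi,Z_{=j}\mid Y_j,Z_{<j}).
\]
The first entropy on the right equals $6^j(q\log6+\log2752)$. The last one is at most $6^j(\log6!+0.06)$, by subadditivity and Lemma~\ref{lem:decode}.

For the middle one, we generate the samples of level $j$ from those of level $j+1$. Draw $\pi$ uniformly, independently of $Z$ and of the samples of level $j+1$, and set $X_{u,r}=X_{u\pi_{u,r},\,r}$. This gives $(Z,\pi,Y_j)$ the right distribution. Now $Y_j$ is the subfamily of $Y_{j+1}$ selected by $\pi$, and each coordinate is selected with probability $1/6$. By Shearer's inequality,
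\[
H(Y_j\mid\pi,Z_{\le j})\ge\tfrac16H(Y_{j+1}\mid Z_{\le j})=q6^je_{j+1}.
\]
We conclude by dividing by $q6^j$ and using $\log(2752/6!)-0.06>1.87$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cographs}]
Let $h=\lfloor\log_6n\rfloor$, which we may assume to be at least $15$. After padding with isolated vertices, a $b$-bit scheme for $n$-vertex cographs is also one for cographs on $6^h$ vertices. Summing Lemma~\ref{lem:drop} over $j\in[0,h-15]$ gives
\[
b\ge e_0\ge(h-14)(\log6+0.00187)\ge1.0007\log n-O(1).
\]
A graph on $N$ vertices containing every $n$-vertex cograph as an induced subgraph yields a $\lceil\log N\rceil$-bit scheme. Hence $N=\Omega(n^{1.0007})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL}
S.~Alstrup, E.~B. Halvorsen, and K.~G. Larsen.
Near-optimal labeling schemes for nearest common ancestors.
In \emph{SODA 2014}.

\bibitem{Banerjee}
A.~Banerjee.
An adjacency labeling scheme based on a tree-decomposition.
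arXiv:2201.04749, 2022.

\bibitem{unwieldy}
\'E.~Bonnet, J.~Duron, J.~Sylvester, V.~Zamaraev, and M.~Zhukovskii.
Small but unwieldy: A lower bound on adjacency labels for small classes.
\emph{SIAM J. Comput.}, 2024. arXiv:2307.11225.

\bibitem{BFLP}
\'E.~Bonnet, F.~Foucaud, T.~Lehtil\"a, and A.~Parreau.
Neighbourhood complexity of graphs of bounded twin-width.
\emph{European J. Combin.}, 2024. arXiv:2301.04217.

\bibitem{tww2}
\'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width II: small classes.
\emph{Combinatorial Theory}, 2(2), 2022. arXiv:2006.09877.

\bibitem{tww4}
\'E.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, P.~Simon, S.~Thomass\'e, and S.~Toru\'nczyk.
Twin-width IV: ordered graphs and matrices.
\emph{J. ACM}, 2024. arXiv:2102.03117.

\bibitem{tww1}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{J. ACM}, 69(1), 2022. arXiv:2004.14789.

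\bibitem{perm}
\'E.~Bonnet, J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, S.~Siebertz, and S.~Thomass\'e.
Twin-width and permutations.
\emph{Log. Methods Comput. Sci.}, 20(3), 2024.

\bibitem{CF}
P.~Cartier and D.~Foata.
\emph{Probl\`emes combinatoires de commutation et r\'earrangements}.
Lecture Notes in Mathematics 85, Springer, 1969.

\bibitem{Shearer}
F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer.
Some intersection theorems for ordered sets and graphs.
\emph{J. Combin. Theory Ser. A}, 43(1):23--37, 1986.

\bibitem{CLS}
D.~G. Corneil, H.~Lerchs, and L.~Stewart Burlingham.
Complement reducible graphs.
\emph{Discrete Appl. Math.}, 3(3):163--174, 1981.

\bibitem{merge}
K.~Drabik, M.~Dumas, C.~Geniet, J.~Nowakowski, M.~Pilipczuk, and S.~Toru\'nczyk.
Variants of merge-width and applications.
arXiv:2602.23867, 2026.

\bibitem{minor}
V.~Dujmovi\'c, C.~Gavoille, G.~Joret, P.~Micek, P.~Morin, and D.~R. Wood.
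Adjacency labelling for proper minor-closed graph classes.
arXiv:2605.06616, 2026.

\bibitem{GPPR}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
Distance labeling in graphs.
\emph{J. Algorithms}, 53(1):85--112, 2004.

\bibitem{GM}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{SODA 2014}, pages 82--101.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KKKP}
M.~Katz, N.~A. Katz, A.~Korman, and D.~Peleg.
Labeling schemes for flow and connectivity.
\emph{SIAM J. Comput.}, 34(1):23--40, 2004.

\bibitem{MT}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A}, 107(1):153--160, 2004.

\bibitem{survey}
M.~Pilipczuk.
Graph classes through the lens of logic.
arXiv:2501.04166, 2025.

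\bibitem{PSZ}
M.~Pilipczuk, M.~Soko{\l}owski, and A.~Zych-Pawlewicz.
Compact representation for matrices of bounded twin-width.
In \emph{STACS 2022}. arXiv:2110.08106.

\bibitem{Stanley}
R.~P. Stanley.
\emph{Enumerative Combinatorics, Volume 2}.
Cambridge University Press, 1999.

\bibitem{SZZ}
J.~Sylvester, V.~Zamaraev, and M.~Zhukovskii.
Small classes have linear neighbourhood complexity.
arXiv:2611.15299, 2026.

\end{thebibliography}

\end{document}
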